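\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vPhi}{\bm{\Phi}}
\newcommand{\vPsi}{\bm{\Psi}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vS}{\mathbf{S}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
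\newcommand{\vz}{\mathbf{z}}
\newcommand{\ThH}{\Theta_{\mathrm H}}
\newcommand{\ThF}{\Theta_{\mathrm F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Sharp Embedding Dimensions for\\ Kronecker Fast Johnson--Lindenstrauss Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kronecker fast Johnson--Lindenstrauss transform (KFJLT) compresses vectors in
$\bigotimes_{k=1}^d\R^{n_k}=\R^N$ using a Kronecker product of random signs, a Fourier-type
transform and uniform row sampling. Jin, Kolda and Ward showed that roughly
$\eps^{-2}\log^{2d-1}(p)\log N$ rows embed $p$ points with distortion $1\pm\eps$, and Bamberger,
Krahmer and Ward lowered the exponent to $d$. We prove that, for failure probability $\eta$,
\[
\eps^{-2}K\Big(\log\frac1\eta+\min\Big\{\log p,\ \log(eK)\log\frac{eN}{K}\Big\}\Big),
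\qquad K=\prod_{k=1}^d\min\Big\{n_k,\ 1+\frac{\log(p/\eta)}{d}\Big\},
\]
rows suffice, up to a factor $C^d$ with $C$ universal. For the Hadamard transform we prove a
matching lower bound, simultaneously in $p,\eps,\eta,d$ and all mode sizes. For the Fourier
transform our lower bound matches when $p$ is polynomial in $N$, and is within a further factor
$\log\log p$ otherwise. The upper bound rests on a characterization: up to a factor $C^d$ in the
distortion, a matrix with Kronecker column signs is a Johnson--Lindenstrauss map if and only if it
is a restricted isometry on products of index sets of size about $\log(1/\eta)/d$.
\end{abstract}

\section{Introduction}

A Johnson--Lindenstrauss transform (JLT) is a random linear map that nearly preserves the norms of
any $p$ given vectors. A Gaussian matrix achieves distortion $1\pm\eps$ with $O(\eps^{-2}\log p)$
rows \cite{JL84}. Fast transforms \cite{AC09,KW11} accept more rows in exchange for quicker
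multiplication, and on tensor data the saving in time is much larger if the transform is itself a
Kronecker product. We study how many rows this structure costs.

\subsection{Review of the KFJLT}

Let $d\ge1$, let $n_1,\dots,n_d\ge2$, and put $N=\prod_k n_k$. The KFJLT of degree $d$ is
\begin{equation}\label{eq:kfjlt}
\vPhi=\vPsi\vD_\zeta\in\mathbb C^{m\times N},\qquad
\vPsi=\sqrt{N/m}\;\vS\vU,\qquad \zeta=\bigotimes_{k=1}^d\xi_k .
\end{equation}
Here $\xi_k\in\{\pm1\}^{n_k}$ are independent Rademacher vectors, $\vD_\zeta$ is the diagonal
matrix with diagonal $\zeta$, and $\vU$ is a fixed unitary matrix with entries of modulus at most
$\mu/\sqrt N$. The matrix $\vS$ selects rows $t_1,\dots,t_m$, drawn uniformly with replacement and
independently of $\zeta$.

The two standard choices have $\vU=\bigotimes_k\vU_k$ and $\mu=1$. In the \emph{Fourier KFJLT}
each $\vU_k$ is a discrete Fourier matrix. In the \emph{Hadamard KFJLT}, also called TensorSRHT,
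each $n_k$ is a power of two and $\vU_k$ is the Walsh--Hadamard matrix. Both act on a Kronecker
vector $\bigotimes_k\vx_k$ in time $O(\sum_k n_k\log n_k+dm)$.

The construction comes from work on CP tensor decomposition \cite{BBK18}. Jin, Kolda and Ward
\cite[Theorem 2.1]{JKW} proved that the Fourier KFJLT embeds any $p\ge N$ points with probability
at least $1-\eta-2^{-\Omega(\log N)}$ when
\begin{equation}\label{eq:jkw}
m\ge C\eps^{-2}\log^{2d-1}\Big(\frac{dp}{\eta}\Big)
\log^4\Big(\frac{\log^d(dp/\eta)}{\eps}\Big)\log N .
\end{equation}

\subsection{Our contribution: matching upper and lower bounds}

We replace \eqref{eq:jkw} by a bound that holds for every $\vU$ and every $p$, and we show that for
the Hadamard KFJLT it is optimal up to a factor $C^d$. For example, fix $d$ and a small $\eta$, and
let $n_k\ge\log^2p$ for all $k$. The embedding dimension of the Hadamard KFJLT then has exact order
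\begin{equation}\label{eq:simple}
\eps^{-2}\,\log^d(p)\,\min\{\log p,\ \log\log p\cdot\log N\}.
\end{equation}
The lower bound known before had order $\log^dp$. In particular, when $p=N$ the correct power of
$\log p$ is $d+1$, and we prove this for the Fourier KFJLT as well.

The gain in the upper bound is largest when $d$ grows. If $n_k=n$ for all $k$, $p=N=n^d$ and $\eta$
is fixed, we need only $\eps^{-2}(C\log n)^{d+1}$ rows. The earlier bounds all contain
$\log^dp=(d\log n)^d$, which exceeds $N$ once $d\log n>n$.

\subsection{Related work}

The closest work is by Bamberger, Krahmer and Ward \cite{BKW}. Extending \cite{KW11}, they show
that the restricted isometry property (RIP) of order $2(2+\log(p/\eta))^d$ and level $c(d)\eps$
suffices for a matrix with Kronecker signs to be a JLT. With the RIP estimate of Haviv and Regev
\cite{HR16} this gives
\[
m=C(d)\,\eps^{-2}\log^d(p/\eta)\,\log^2(2/\eps)\,\log^2\big(\log(p/\eta)/\eps\big)\log N .
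\]
They also show that the exponent $d$ cannot be lowered in the Hadamard case. Ahle and Knudsen
\cite{AK19} (see also \cite{AKK20}) obtained the dimension-free bound
$m=C^d\eps^{-2}\log(p/\eta)\log^d(p/(\eps\eta))$. Malik and Becker \cite{MB} treat sets of
Kronecker vectors. For sketches with independent Kronecker rows, it is known that moments of order
$\log(1/\eta)/d$ yield the factor $(\log(1/\eta)/d)^d$ \cite{AK19,BM26}. We use the same choice of
order.

Burstein, Iosevich and Krause \cite{BIK} recently proved that
$O(\delta^{-5}T\log(2eN/T)\log(2T/\delta))$ sampled rows give the RIP of order $T$ and level
$\delta$. They remark that $\delta^{-5}$ can be improved to $\delta^{-2}\log(2/\delta)$. We borrow
their entropic descent in Appendix~\ref{app:rip}. When $d,\eps,\eta$ are fixed and all modes are
large, the order of our upper bound can be assembled from \cite{AK19,BKW,BIK}, and the new
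statement there is the lower bound. In general our upper bound also removes every logarithm of
$1/\eps$, saves a factor $(d/C)^d$, and accounts for small modes.

Indicator vectors of subspaces are a familiar obstruction for Hadamard sketches \cite{BKW,FHL}.
B\l asiok et al.\ \cite{BLLMR} used the large number of subspaces to prove a lower bound for the
RIP, and Bandeira, Lewis and Mixon \cite{BLM18} used Dirac combs in the Fourier case. Our test
vectors build on these examples.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the upper bound (Theorem~\ref{thm:upper}) and the lower bound
(Theorem~\ref{thm:lower}). Section~\ref{sec:upper} derives the upper bound from a characterization
of JLTs with Kronecker signs (Theorem~\ref{thm:box}) and an RIP estimate
(Proposition~\ref{prop:rip}). The moment inequality behind the characterization is proved in
Section~\ref{sec:moments}, and the lower bound in Section~\ref{sec:lower}.
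Section~\ref{sec:discussion} describes what we leave unresolved. Appendix~\ref{app:rip} proves the
RIP estimate.

\subsection{Notation}

The letters $C,c$ denote positive universal constants that may change between occurrences.
Logarithms are natural, and $\|X\|_{L_q}=(\E|X|^q)^{1/q}$. We write $[n]=\{0,\dots,n-1\}$ and index
$\R^N$ by $[n_1]\times\dots\times[n_d]$. A \emph{box} is a product $I_1\times\dots\times I_d$ of
arbitrary sets $I_k\subset[n_k]$. It is a \emph{$q$-box} if $|I_k|\le q$ for all $k$. For functions
of a row index, $\E_t$, $\Var$ and $\Cov$ refer to the uniform distribution, and
$\bar Y=\frac1m\sum_{j=1}^mY(t_j)$.

\section{Main results for KFJLT}\label{sec:main}

Given an integer $p\ge1$ and $\eta\in(0,1/2]$, define
\begin{equation}\label{eq:params}
\begin{gathered}
L=\log(p/\eta),\qquad s=1+L/d,\qquad K=\prod_{k=1}^d\min\{n_k,s\},\\
\ThH=\min\{\log p,\ \log(eK)\log(eN/K)\},\qquad \ThF=\min\{\log p,\ \log N\}.
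\end{gathered}
\end{equation}

\begin{theorem}\label{thm:upper}
Let $\eps\in(0,1)$ and $\eta\in(0,1/2]$, and let $\sE\subset\R^N$ have at most $p$ elements. If
\begin{equation}\label{eq:upper}
m\ge C^d\mu^2\log(e\mu)\;\eps^{-2}K\big(\log(1/\eta)+\ThH\big),
\end{equation}
then the KFJLT \eqref{eq:kfjlt} satisfies
\begin{equation}\label{eq:jl}
\Pr\Big(\big|\|\vPhi\vx\|_2^2-\|\vx\|_2^2\big|\le\eps\|\vx\|_2^2\ \text{ for all }\vx\in\sE\Big)
\ge1-\eta .
\end{equation}
\end{theorem}

For the converse, let $m^*$ be the least positive integer such that \eqref{eq:jl} holds for every
$m\ge m^*$ and every set $\sE$ of at most $p$ real \emph{Kronecker} vectors.

\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1/4]$ and $\eta\in(0,1/50]$. Then
\[
m^*\ge c^d\,\eps^{-2}K\big(\log(1/\eta)+\Theta\big),
\]
where $\Theta=\ThH$ for the Hadamard KFJLT and $\Theta=\ThF$ for the Fourier KFJLT.
\end{theorem}

\begin{remark}
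No relation among $p,\eps,\eta,d,n_1,\dots,n_d$ is assumed. For the Hadamard KFJLT the two theorems
determine $m^*$ up to a factor $C^d$, which is the change caused in $K$ by multiplying $s$ by a
constant. Up to this factor, Kronecker vectors are therefore the hardest inputs for this transform.
Experiments in \cite[Section 5.2]{JKW} point to the same behavior in the Fourier case.
\end{remark}

\begin{remark}
Taking $p=1$ determines the distributional JL property of both transforms. Up to $C^d$, it requires
\[
\eps^{-2}\log(1/\eta)\prod_{k=1}^d\min\{n_k,\ 1+\log(1/\eta)/d\}
\]
rows. More generally, the two bounds agree for the Fourier KFJLT whenever $p\le(N/\eta)^{O(1)}$.
\end{remark}

\section{Bounding the embedding dimension in Theorem~\ref{thm:upper}}\label{sec:upper}

\subsection{Background review}

\begin{definition}
A matrix $\vPsi\in\mathbb C^{m\times N}$ has the $(T,\delta)$-RIP if
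$|\|\vPsi\vx\|_2^2-1|\le\delta$ for every unit vector $\vx\in\R^N$ with at most $T$ nonzero entries.
\end{definition}

We use Bernstein's inequality in moment form, and Bousquet's version of Talagrand's inequality
\cite[Chapters 2 and 12]{BLM13}.

\begin{lemma}\label{lem:conc}
Let $\mathcal Y$ be a finite set of functions with $0\le Y\le\tau$ and $\E_tY\le1$, and let
$\Delta=\max_{Y\in\mathcal Y}|\bar Y-\E_tY|$. For $Y\in\mathcal Y$, $q\ge2$ and $u>0$,
\begin{gather}
\|\bar Y-\E_tY\|_{L_q}\le C\big(\sqrt{\tau q/m}+\tau q/m\big),\label{eq:bernstein}\\
\Pr\Big(\Delta>2\E\Delta+C\big(\sqrt{\tau u/m}+\tau u/m\big)\Big)\le e^{-u}.\label{eq:talagrand}
\end{gather}
\end{lemma}

We also need a variant of the RIP estimate of \cite{BIK} in which the level enters only through
$\delta^{-2}$. It is proved in Appendix~\ref{app:rip}.

\begin{proposition}\label{prop:rip}
Let $1\le T\le N$ be an integer, $H=\log(eN/T)$, $\tau=\mu^2T$ and $\delta,\eta\in(0,1)$. If
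\[
m\ge C\delta^{-2}\tau\big(H\log(2\tau H)+\log(1/\eta)\big),
\]
then $\sqrt{N/m}\,\vS\vU$ has the $(T,\delta)$-RIP with probability at least $1-\eta$.
\end{proposition}

\subsection{Concentration inequality}

In this subsection and in Section~\ref{sec:moments}, $\vPsi$ is any fixed or random complex matrix
with $N$ columns that is independent of $\zeta$, and $q\ge2$ is an even integer. Define
\[
\omega_q(\vPsi)=\sup\Big\{\big\|\,\|\vPsi\vy\|_2^2-1\big\|_{L_q}:\
\vy\in\R^N\text{ is a unit vector supported in a $q$-box}\Big\}.
\]
For fixed $\vPsi$ this is a restricted isometry constant in which only product supports are tested.
In particular, the $(\prod_k\min\{n_k,q\},\delta)$-RIP implies $\omega_q(\vPsi)\le\delta$.

\begin{theorem}\label{thm:box}
Consider the property
\begin{equation}\label{eq:djl}
\Pr\Big(\big|\|\vPsi\vD_\zeta\vx\|_2^2-1\big|>\eps\Big)\le e^{-dq}
\quad\text{for every unit vector }\vx\in\R^N .
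\end{equation}
If $\omega_q(\vPsi)\le49^{-d}\eps$, then \eqref{eq:djl} holds. Conversely, if $\vPsi$ is fixed and
\eqref{eq:djl} holds, then $\omega_q(\vPsi)\le\eps$.
\end{theorem}

The first assertion comes from the following moment bound, proved in Section~\ref{sec:moments}.

\begin{proposition}\label{prop:moments}
Every unit vector $\vx\in\R^N$ satisfies
$\big\|\,\|\vPsi\vD_\zeta\vx\|_2^2-1\big\|_{L_q}\le18^d\,\omega_q(\vPsi)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
If $\omega_q(\vPsi)\le49^{-d}\eps$, Proposition~\ref{prop:moments} and Markov's inequality bound the
probability in \eqref{eq:djl} by $(18/49)^{dq}\le e^{-dq}$. Conversely, a unit vector $\vy$
supported in a $q$-box satisfies $\vD_\zeta\vy=\vy$ with probability at least $2^{-dq}>e^{-dq}$. So
\eqref{eq:djl} forces $|\|\vPsi\vy\|_2^2-1|\le\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

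\begin{proof}
Let $\vPsi=\sqrt{N/m}\,\vS\vU$, let $q$ be the least even integer with $q\ge s$, and put
$T=\prod_k\min\{n_k,q\}$ and $\delta=49^{-d}\eps$. Since $s>1$ we have $q\le2s$, and
\[
K\le T\le2^dK,\qquad p\,e^{-dq}\le p\,e^{-d-L}\le\eta/2 .
\]

\emph{Case 1: $\ThH=\log p$.} Let $\vy$ be a unit vector supported in a $q$-box. Then
$\|\vPsi\vy\|_2^2=\bar Y$, where $Y(t)=N|(\vU\vy)(t)|^2$ has mean one and
$Y\le\mu^2\|\vy\|_1^2\le\mu^2T$. By \eqref{eq:bernstein}, $\omega_q(\vPsi)\le\delta$ once
$m\ge C\delta^{-2}\mu^2Tq$. This condition follows from \eqref{eq:upper}, because
$q\le CL=C(\log(1/\eta)+\ThH)$. Apply Theorem~\ref{thm:box} to the random matrix $\vPsi$ and take a
union bound over $\sE$.

\emph{Case 2: $\ThH=\log(eK)\log(eN/K)\le\log p$.} Put $H=\log(eN/T)$, so that
$H\le\log(eN/K)\le L$. If $K=N$, then $H=1$. Otherwise some $n_k$ exceeds $s$, so $K\ge s$ and
$H\le L\le dK$. In either case
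\[
H\log(2\mu^2TH)\le H\log(2^{d+1}\mu^2dK^2)\le Cd\log(e\mu)\,\ThH .
\]
By \eqref{eq:upper} and Proposition~\ref{prop:rip}, $\vPsi$ has the $(T,\delta)$-RIP with
probability at least $1-\eta/2$. Condition on such a $\vPsi$. Then $\omega_q(\vPsi)\le\delta$, and
by Theorem~\ref{thm:box} some point of $\sE$ fails with probability at most $pe^{-dq}\le\eta/2$.
\end{proof}

\section{Bounding the moments in Proposition~\ref{prop:moments}}\label{sec:moments}

\subsection{Proof ingredients}

We first treat a single mode. The lemma below is a form of the Krahmer--Ward theorem \cite{KW11}
for \emph{random} matrices. Its hypothesis and conclusion use the same $L_q$ norm, so it can be
iterated. The proof replaces the signs by sparse random variables, in the spirit of Maurey's
empirical method.

\begin{lemma}\label{lem:onemode}
Let $\vB=(b_{ij})$ be a random real symmetric $n\times n$ matrix such that
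$\|\vu^\top\vB\vu\|_{L_q}\le\omega\|\vu\|_2^2$ for every fixed $\vu$ with at most $q$ nonzero
entries. Let $\xi$ be a Rademacher vector independent of $\vB$. Then for every $\vw\in\R^n$,
\[
\|\vw^\top\vD_\xi\vB\vD_\xi\vw\|_{L_q}\le18\,\omega\|\vw\|_2^2 .
\]
\end{lemma}

\begin{proof}
We begin by extending the hypothesis to a vector $\vu$ with any number $X$ of nonzero entries.
Split $\vu$ into $r=\lceil2X/q\rceil$ disjointly supported pieces $\vu_a$, each with at most $q/2$
nonzero entries. Polarization gives
$\|\vu_a^\top\vB\vu_b\|_{L_q}\le\frac\omega2(\|\vu_a\|_2^2+\|\vu_b\|_2^2)$ for all $a,b$. Summing
gives $\|\vu^\top\vB\vu\|_{L_q}\le r\omega\|\vu\|_2^2$. Since $\|b_{ii}\|_{L_q}\le\omega$, the
off-diagonal form $Q(\vu)=\sum_{i\ne j}b_{ij}u_iu_j$ satisfies
\begin{equation}\label{eq:offdiag}
\|Q(\vu)\|_{L_q}\le(r+1)\,\omega\|\vu\|_2^2\le2(1+X/q)\,\omega\|\vu\|_2^2 .
\end{equation}

Assume $\|\vw\|_2=1$, and discard the coordinates where $w_i=0$. Let $\beta_i$ be Bernoulli
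variables with means $\alpha_i=\min\{1,qw_i^2\}$, independent of each other and of $\vB,\xi$. Put
$\theta_i=\xi_i\beta_i/\sqrt{\alpha_i}$. The odd moments of $\theta_i$ vanish, and
$\E\theta_i^{2j}=\alpha_i^{1-j}\ge1$ for $j\ge1$. As $q$ is even, the binomial theorem gives
\[
\E(a+b\xi_i)^q\le\E(a+b\theta_i)^q\qquad\text{for all }a,b\in\R .
\]
The form $Q$ is affine in each coordinate. We may therefore replace $\xi_i$ by $\theta_i$ one index
at a time, conditioning on $\vB$ and the other coordinates. This yields
$\|Q(\vD_\xi\vw)\|_{L_q}\le\|Q(\vD_\theta\vw)\|_{L_q}$.

The vector $\vD_\theta\vw$ has $X=\sum_i\beta_i$ nonzero entries, and
\[
\|\vD_\theta\vw\|_2^2=\sum_i\beta_i\max\{w_i^2,1/q\}\le1+X/q .
\]
Applying \eqref{eq:offdiag} conditionally on $\theta$, we get
$\|Q(\vD_\theta\vw)\|_{L_q}\le2\omega\|(1+X/q)^2\|_{L_q}$. The inequality $y\le e^{y-1}$ at
$y=(1+X/q)/2$ gives $(1+X/q)^{2q}\le4^qe^{X-q}$. Also $\E e^X\le e^{(e-1)q}$, because
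$\sum_i\alpha_i\le q$. Hence
\[
\|Q(\vD_\xi\vw)\|_{L_q}\le8e^{e-2}\omega\le17\omega .
\]
The diagonal part $\sum_ib_{ii}w_i^2$ has $L_q$ norm at most $\omega$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moments}}

\begin{proof}
Let $\vD_k$ be the $N\times N$ diagonal matrix with entries $\prod_{\ell\le k}\xi_\ell(i_\ell)$, so
that $\vD_0=\mathbf I$ and $\vD_d=\vD_\zeta$. Put
$\vA_k=\vD_k(\operatorname{Re}(\vPsi^*\vPsi)-\mathbf I)\vD_k$. Let $\mathcal B_k$ be the set of real
vectors supported in some box with $|I_\ell|\le q$ for all $\ell>k$. We show by induction on $k$
that
\begin{equation}\label{eq:induction}
\|\vx^\top\vA_k\vx\|_{L_q}\le18^k\,\omega_q(\vPsi)\,\|\vx\|_2^2\qquad\text{for all }\vx\in\mathcal B_k .
\end{equation}
The case $k=0$ is the definition of $\omega_q$, and the case $k=d$ is the proposition.

Let $k\ge1$ and $\vx\in\mathcal B_k$. Write $\vx=\sum_iw_i\vz_i$, where the sum runs over the
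nonzero slices $\{i_k=i\}$ of $\vx$ and $\vz_i$ is the $i$th slice scaled to unit norm. Define
$\vB$ by $b_{ij}=\vz_i^\top\vA_{k-1}\vz_j$. This matrix is independent of $\xi_k$, and
$\vx^\top\vA_k\vx=\vw^\top\vD_{\xi_k}\vB\vD_{\xi_k}\vw$.

If $\vu$ has at most $q$ nonzero entries, then $\sum_iu_i\vz_i$ lies in $\mathcal B_{k-1}$ and has
norm $\|\vu\|_2$. By the induction hypothesis, $\vB$ satisfies the assumption of
Lemma~\ref{lem:onemode} with $\omega=18^{k-1}\omega_q(\vPsi)$. The lemma gives
\eqref{eq:induction}.
\end{proof}

\section{Bounding the embedding dimension in Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Notation}

Throughout this section $\vPhi=\vPsi\vD_\zeta$ is the Hadamard or the Fourier KFJLT, $\eps\le1/4$
and $\eta\le1/50$. Reorder the modes so that $n_1$ is the largest. Let $s_k$ be the largest power
of two not exceeding $\max\{1,\frac12\min\{n_k,L/(4d)\}\}$, except that we take $s_1=2$ if this
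rule gives $s_1=1$. Separating the cases $L<8d$ and $L\ge8d$, one checks that
\begin{equation}\label{eq:sides}
\tfrac1{32}\min\{n_k,s\}\le s_k\le n_k,\qquad \sum_k(s_k-1)\le1+L/8 .
\end{equation}
If $s_1>2$, then also $s_1\le\frac12\min\{n_1,s\}$. Put $K_0=\prod_ks_k\ge32^{-d}K$. We have
\begin{equation}\label{eq:theta}
\Theta\le32\,d\,s_1 .
\end{equation}
Indeed, if $n_1\ge s$ then $\Theta\le\log p\le ds$, and if $n_1<s$ then $K=N$ and
$\Theta\le\log(eN)\le dn_1$.

A \emph{profile} is a function $Y(t)=N(|(\vU\vu)(t)|^2+|(\vU\vu')(t)|^2)$, where $\vu,\vu'$ are real
Kronecker vectors supported in a common box with $|I_k|=s_k$, and $\|\vu\|_2^2+\|\vu'\|_2^2=1$. It
satisfies
\[
0\le Y\le K_0,\qquad\E_tY=1,\qquad\bar Y=\|\vPsi\vu\|_2^2+\|\vPsi\vu'\|_2^2 .
\]
So if $|\bar Y-1|>\eps$, then $\vPsi$ distorts $\vu$ or $\vu'$ by more than $\eps$.

Let $\vu_k\in\R^{n_k}$ be the normalized indicator of $[s_k]$, and let $F_k=n_k|\vU_k\vu_k|^2$. Then
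\begin{equation}\label{eq:fejer}
\E_tF_k^2\ge\frac{2s_k^2+1}{3s_k},\qquad\E_tF_k^{2/3}\le Cs_k^{-1/3}.
\end{equation}
In the Hadamard case this holds because $F_k$ equals $s_k$ on a fraction $1/s_k$ of the indices and
vanishes elsewhere. In the Fourier case $s_k^2\,\E_tF_k^2$ counts the solutions of
$i_1+i_2\equiv i_3+i_4\pmod{n_k}$ in $[s_k]$, and there are at least $(2s_k^3+s_k)/3$ of them. The
second bound follows by summing $F_k(t)\le\min\{s_k,n_k^2/(4s_kt^2)\}$ over $|t|\le n_k/2$.

Put $G=\prod_{k\ge2}F_k$, where each factor depends on its own component of the row index, and put
$W=s_1\E_tG^2$. By \eqref{eq:fejer}, $W\ge\max\{s_1,(2/3)^dK_0\}$. If $F,F'$ are functions of the
first component with mean one, then
\begin{equation}\label{eq:cov}
\Var(FG)\ge W\,\frac{\Var F}{s_1},\qquad\Cov(FG,F'G)\le W\,\frac{\E_t(FF')}{s_1}.
\end{equation}
The \emph{basic profile} $Y_0=F_1G$ comes from $\vu=\bigotimes_k\vu_k$ and $\vu'=0$. Since
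$s_1\ge2$, \eqref{eq:fejer} gives $\Var F_1\ge s_1/4$. Thus $V_0=\Var Y_0$ satisfies
\begin{equation}\label{eq:V0}
\max\{1/2,\ c^dK_0\}\le V_0\le K_0 .
\end{equation}

\subsection{Proof ingredients}

The first lemma disposes of the random signs.

\begin{lemma}\label{lem:signs}
We have $m^*>m$ in each of the following situations.
\begin{enumerate}
\item[(a)] $\Pr(|\bar Y_0-1|>\eps)>2\eta^{3/4}$.
\item[(b)] $p\ge\max\{1/\eta,256\}$, and there are $M\le\sqrt p$ profiles $Y_1,\dots,Y_M$ with
$\Pr(\max_i|\bar Y_i-1|>\eps)>\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a global sign, the restriction of $\zeta$ to a box with sides $s_k$ is uniformly distributed
over $2^{\sum_k(s_k-1)}\le2e^{L/8}$ patterns.

Suppose $p<1/\eta$, so that we are in case (a). Take $\sE=\{\vu\}$, where $\vu$ defines $Y_0$. With
probability at least $\frac12\eta^{1/4}$ we have $\vD_\zeta\vu=\pm\vu$. This event is independent of
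$\vS$, so $\vPhi$ fails on $\sE$ with probability greater than $\eta$.

If $p\ge1/\eta$, there are at most $2p^{1/4}$ patterns. Let $\sE$ consist of the vectors defining
the given profiles, each multiplied entrywise by every pattern on its box. These are Kronecker
vectors. Their number is at most $2p^{1/4}\le p$ in case (a) and $4p^{3/4}\le p$ in case (b). For
every $\zeta$, each defining vector equals $\pm\vD_\zeta\vx$ for some $\vx\in\sE$. So $\vPhi$ fails
on $\sE$ whenever one of the profiles deviates by more than $\eps$.
\end{proof}

Next we bound deviation probabilities from below. The method is the second-moment argument for
likelihood ratios that is standard in hypothesis testing.

\begin{lemma}\label{lem:tilt}
Let $Y_1,\dots,Y_M$ be profiles with $\Var Y_i\ge V\ge1/2$, and let $m\ge3K_0/\eps^2$. Then
\[
\Pr\Big(\max_i\bar Y_i>1+\eps\Big)\ge\frac14
\bigg(\frac1{M^2}\sum_{i,i'}\exp\Big(\frac{4\eps^2m}{V^2}\Cov(Y_i,Y_{i'})\Big)\bigg)^{-1}.
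\]
\end{lemma}

\begin{proof}
Put $\kappa=2\eps/V\le1$. Then $1+\kappa(Y_i-1)$ is a probability density. Under it, $Y_i$ has mean
$1+\Delta$, where $\Delta=\kappa\Var Y_i\ge2\eps$, and variance at most $K_0(1+\Delta)$. If the rows
are drawn from this density, Chebyshev's inequality shows that $\bar Y_i\le1+\eps$ has probability
at most
\[
\frac{4K_0(1+\Delta)}{m\Delta^2}\le\frac{K_0(1+2\eps)}{m\eps^2}\le\frac12 .
\]
Let $E$ be the event in the statement, and let
$\mathcal L=\frac1M\sum_i\prod_{j=1}^m(1+\kappa(Y_i(t_j)-1))$. We have shown that
$\E(\mathcal L\mathbf 1_E)\ge1/2$ under uniform sampling. By Cauchy--Schwarz,
$\Pr(E)\ge1/(4\E\mathcal L^2)$. Finally,
$\E\mathcal L^2=M^{-2}\sum_{i,i'}(1+\kappa^2\Cov(Y_i,Y_{i'}))^m$, and we use $1+x\le e^x$.
\end{proof}

The last lemma supplies many weakly correlated profiles. Only the first mode needs to vary.

\begin{lemma}\label{lem:family}
Suppose $s_1\ge32$, and put $\lambda=\Theta/(32d^2)$. There is a random function $F$ of the first
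component such that, in every realization, $FG$ is a profile, $0\le F\le s_1$ and
$\Var F\ge s_1/40$. Moreover, for an independent copy $F'$,
\begin{equation}\label{eq:family}
\E\exp\big(\lambda\,\E_t(FF')/s_1\big)\le11 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:theta} we have $\lambda\le s_1$.

\emph{The Hadamard case.} Write $s_1=2^r$ and $n_1=2^{r+b}$. We have $K\le(32s_1)^d\le s_1^{2d}$
and $N/K\le(n_1/s_1)^d$. So $\Theta\le3d^2r(b+1)$, and hence $\lambda\le r(b+1)/9$.

Identify $[n_1]$ with $\mathbb F_2^r\times\mathbb F_2^b$. Choose $B\in\mathbb F_2^{r\times b}$ and
$z\in\mathbb F_2^r$ uniformly, and set
\[
F(t',t'')=s_1\mathbf 1\{t'=Bt''+z\}.
\]
Then $F=n_1|\vU_1\vv|^2$ for $\vv=s_1^{-1/2}\sum_{h\in\mathbb F_2^r}(-1)^{h\cdot z}\ve_{(h,B^\top h)}$.
So $FG$ is a profile, and $\Var F=s_1-1$.

Let $\ell$ be the rank of the uniform matrix $B+B'$. The quantity $\E_t(FF')/s_1$ equals
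$2^{-\ell}$ if $z+z'$ lies in the column space of $B+B'$, and zero otherwise. The outcomes in which
it is zero or $\ell=r$ contribute at most $e^{\lambda/s_1}\le e$ to \eqref{eq:family}.

Now fix $0\le\ell\le\min\{r-1,b\}$ and put $a_\ell=(r-\ell)(b+1-\ell)$. The space $\mathbb F_2^r$
has at most $4\cdot2^{\ell(r-\ell)}$ subspaces of dimension $\ell$. Each contains $z+z'$ and all
columns of $B+B'$ with probability $2^{-(r-\ell)(b+1)}$. So the value $2^{-\ell}$ occurs with
probability at most $4\cdot2^{-a_\ell}$. Also $r(b+1)\le(\ell+1)^2a_\ell$ and
$(\ell+1)^22^{-\ell}\le9/4$, which gives $\lambda2^{-\ell}\le a_\ell/4$. The $a_\ell$ are distinct
positive integers. Hence the left side of \eqref{eq:family} is at most
$e+4\sum_{a\ge1}(e^{1/4}/2)^a<11$.

\emph{The Fourier case.} Here $\Theta\le d\log n_1$, so $\lambda\le\frac12\log n_1$. Let
$A=\lfloor n_1/(2s_1)\rfloor$. Since $s_1\le n_1/2$, we have $A\ge n_1/(4s_1)$. Choose
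$a\in\{1,\dots,A\}$ and $\theta\in[0,2\pi)$ uniformly. Take the first factors of $\vu$ and $\vu'$ to
be $s_1^{-1/2}\sum_{i\in[s_1]}\cos(i\theta)\ve_{ia}$ and
$s_1^{-1/2}\sum_{i\in[s_1]}\sin(i\theta)\ve_{ia}$, and the other factors to be $\vu_k$. The
resulting profile is $FG$, where
\[
F(t)=1+2\sum_{i=1}^{s_1-1}c_i\cos(i\theta)\cos(2\pi iat/n_1),\qquad c_i=1-i/s_1 .
\]
This is an average of two Fej\'er kernels, so $0\le F\le s_1$. The frequencies $ia$ lie strictly
between $0$ and $n_1/2$, so cosines with distinct frequencies are orthogonal. Using
$\cos^2x+\cos^22x\ge7/16$, we obtain
\[
\Var F=2\sum_ic_i^2\cos^2(i\theta)
\ge\frac14\sum_{i=1}^{s_1/4}\big(\cos^2(i\theta)+\cos^2(2i\theta)\big)\ge\frac{s_1}{40}.
\]
Similarly, $\E_t(FF')/s_1=1/s_1+Z$, where
\[
Z=\frac{\Cov(F,F')}{s_1}=\frac2{s_1}\sum_{ia=i'a'}c_ic_{i'}\cos(i\theta)\cos(i'\theta')
\]
and the sum is over $1\le i,i'<s_1$. We have $|Z|\le1$. Given $a$ and $a'$, the summands are
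centered and orthogonal, with second moments at most $1/4$. Their number is at most $s_1$, and its
expectation is at most $s_1^2/A$. Hence
\[
\E Z=0,\qquad\E Z^2\le\min\{1/s_1,1/A\}\le2/\sqrt{n_1}.
\]
Since $e^{\lambda Z}\le1+\lambda Z+e^\lambda Z^2$, we get $\E e^{\lambda Z}\le3$. So the left side of
\eqref{eq:family} is at most $3e<11$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Put $\Lambda=\log(1/\eta)+\Theta$. Since $K_0\ge32^{-d}K$, it suffices to prove
$m^*\ge c^d\eps^{-2}K_0\Lambda$. Note that $2\eta^{3/4}<9/64$.

\emph{Step 1: $m^*\ge c^d\eps^{-2}K_0$.} By subadditivity of $y\mapsto y^{2/3}$ and
\eqref{eq:fejer},
\[
\E\,\bar Y_0^{2/3}\le m^{1/3}\,\E_tY_0^{2/3}\le C^d(m/K_0)^{1/3}.
\]
So for $m\le c^dK_0$, Markov's inequality gives $\Pr(\bar Y_0<3/4)\ge1/2$. By
Lemma~\ref{lem:signs}(a), $m^*\ge c^dK_0$.

Now take $m=\lfloor V_0/(4\eps^2)\rfloor$. If $m<K_0^2/V_0$, then
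$\eps^{-2}\le8K_0^2/V_0^2\le C^d$ by \eqref{eq:V0}, and the bound just proved is enough. Otherwise
\[
\E(\bar Y_0-1)^4\le\frac{3V_0^2}{m^2}+\frac{K_0^2V_0}{m^3}\le\frac{4V_0^2}{m^2}.
\]
By the Paley--Zygmund inequality, $|\bar Y_0-1|>\frac12\sqrt{V_0/m}\ge\eps$ with probability at
least $9/64$. Lemma~\ref{lem:signs}(a) gives $m^*\ge V_0/(4\eps^2)\ge c^d\eps^{-2}K_0$.

Step 1 proves the theorem when $\Lambda\le C_1^d$, for any fixed constant $C_1$. From now on we
assume $\Lambda>C_1^d$, with $C_1$ a large universal constant. This ensures that both values of $m$
chosen below are at least $3K_0/\eps^2$.

\emph{Step 2: the case $\log(1/\eta)\ge\Theta$.} Take $m=\lfloor V_0\log(1/\eta)/(8\eps^2)\rfloor$.
Lemma~\ref{lem:tilt}, applied to $Y_0$ alone with $V=V_0$, gives
$\Pr(\bar Y_0>1+\eps)\ge\frac14\eta^{1/2}$. This exceeds $2\eta^{3/4}$, because
$\log(1/\eta)\ge C_1/2$. By Lemma~\ref{lem:signs}(a), $m^*\ge m+1\ge c^d\eps^{-2}K_0\Lambda$.

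\emph{Step 3: the case $\Theta>\log(1/\eta)$.} Now $\log p\ge\Theta\ge C_1^d/2$. So
$p\ge\max\{1/\eta,256\}$, and $s_1\ge32$ by \eqref{eq:theta}. Set
\[
\lambda=\frac{\Theta}{32d^2},\qquad m=\Big\lfloor\frac{\lambda W}{6400\,\eps^2}\Big\rfloor,\qquad
M=\lfloor\sqrt p\rfloor,\qquad V=\frac W{40}\ge\frac12 .
\]
Let $Y_i=F^{(i)}G$, where $F^{(1)},\dots,F^{(M)}$ are independent copies of the function in
Lemma~\ref{lem:family}. By \eqref{eq:cov}, $\Var Y_i\ge V$ and
\[
\frac{4\eps^2m}{V^2}\Cov(Y_i,Y_{i'})\le\lambda\,\frac{\E_t(F^{(i)}F^{(i')})}{s_1}.
\]
In the double sum of Lemma~\ref{lem:tilt}, each diagonal term is therefore at most
$e^\lambda\le p^{1/32}\le M$, and each other term has expectation at most $11$. Fix a realization of
the $F^{(i)}$ for which the sum is at most $12M^2$. Then $\Pr(\max_i\bar Y_i>1+\eps)\ge1/48>\eta$. By
Lemma~\ref{lem:signs}(b), $m^*\ge m+1\ge c^d\eps^{-2}K_0\Lambda$.
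\end{proof}

\section{Further discussion}\label{sec:discussion}

Theorem~\ref{thm:lower} shows that no bound valid for all unitary matrices with $\mu=1$ can improve
on \eqref{eq:upper} by more than a factor $C^d$. We have not determined the best constant $C$.

For the Fourier KFJLT we fall short of the exact order in one range. If $p$ is superpolynomial in
$N/\eta$, our bounds can differ by the further factor
\[
\ThH/\ThF\le C\min\{\log p/\log N,\ d\log\log p\}.
\]
In the Hadamard case this factor reflects the large number of subspaces of $\mathbb F_2^{r+b}$.
Removing it from the Fourier upper bound would require the arithmetic of cyclic groups, which our
proof does not use.

\begin{thebibliography}{99}\small
\bibitem{AKK20} T.~D. Ahle, M. Kapralov, J.~B.~T. Knudsen, R. Pagh, A. Velingker, D.~P. Woodruff
and A. Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA, 2020.
\bibitem{AK19} T.~D. Ahle and J.~B.~T. Knudsen. Almost optimal tensor sketch. arXiv:1909.01821, 2019.
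\bibitem{AC09} N. Ailon and B. Chazelle. The fast Johnson--Lindenstrauss transform and approximate
nearest neighbors. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{BKW} S. Bamberger, F. Krahmer and R. Ward. Johnson--Lindenstrauss embeddings with Kronecker
structure. \emph{SIAM J. Matrix Anal. Appl.} 43, 2022. arXiv:2106.13349.
\bibitem{BLM18} A.~S. Bandeira, M.~E. Lewis and D.~G. Mixon. Discrete uncertainty principles and
sparse signal processing. \emph{J. Fourier Anal. Appl.} 24, 2018.
\bibitem{BBK18} C. Battaglino, G. Ballard and T.~G. Kolda. A practical randomized CP tensor
decomposition. \emph{SIAM J. Matrix Anal. Appl.} 39, 2018.
\bibitem{BM26} L. Beretta and C. Musco. A tight analysis of Khatri--Rao oblivious subspace
embeddings. arXiv:2608.28094, 2026.
\bibitem{BLLMR} J. B\l asiok, P. Lopatto, K. Luh, J. Marcinek and S. Rao. An improved lower bound
for sparse reconstruction from subsampled Hadamard matrices. FOCS, 2019.
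\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford
University Press, 2013.
\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause. Fourier ratio and restricted isometry via
entropic descent. arXiv:2609.22568, 2026.
\bibitem{FHL} O.~N. Fandina, M.~M. H\o gsgaard and K.~G. Larsen. The fast Johnson--Lindenstrauss
transform is even faster. arXiv:2204.01800, 2022.
\bibitem{HR16} I. Haviv and O. Regev. The restricted isometry property of subsampled Fourier
matrices. SODA, 2016.
\bibitem{JKW} R. Jin, T.~G. Kolda and R. Ward. Faster Johnson--Lindenstrauss transforms via
Kronecker products. arXiv:1909.04801, 2019.
\bibitem{JL84} W.~B. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert
space. \emph{Contemp. Math.} 26, 1984.
\bibitem{KW11} F. Krahmer and R. Ward. New and improved Johnson--Lindenstrauss embeddings via the
restricted isometry property. \emph{SIAM J. Math. Anal.} 43, 2011.
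\bibitem{MB} O.~A. Malik and S. Becker. Guarantees for the Kronecker fast Johnson--Lindenstrauss
transform using a coherence and sampling argument. arXiv:1911.08424, 2019.
\bibitem{V18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:rip}}\label{app:rip}

Let $\gamma_1,\gamma_2,\dots$ be independent standard Gaussians. We use two standard facts
\cite{V18,BLM13}. The Sudakov--Fernique inequality says that if two centered Gaussian processes
satisfy $\E(X_a-X_b)^2\le\E(X'_a-X'_b)^2$ for all $a,b$, then $\E\max X_a\le\E\max X'_a$. Gaussian
concentration says that a $\sigma$-Lipschitz function of $\gamma$ exceeds its mean by more than
$\sigma\sqrt{2u}$ with probability at most $e^{-u}$.

The descent in Step 1 below, with a single entropy budget shared by all scales, is taken from
\cite{BIK}. We use it only to sort coordinates by size, and handle the finer variation by Gaussian
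comparison. This keeps $\delta$ out of the construction.

\begin{lemma}\label{lem:width}
Let $\mathcal A$ be a finite set, $\vv_1,\dots,\vv_n\in[-1,1]^{\mathcal A}$, and $\nu$ a positive
probability vector on $\mathcal A$. Write $g_\rho(j)=\langle\rho,\vv_j\rangle$. Let $h,R\ge1$, and
let $\mathcal P$ be a finite set of probability vectors $\rho$ with relative entropy
$\KL(\rho\|\nu)\le h$ and $\sum_jg_\rho(j)^2\le R^2$. Then
\[
\E\max_{\rho\in\mathcal P}\sum_{j=1}^n\gamma_jg_\rho(j)^2\le CR\sqrt{h\log(2n)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: descent.} Let $\lambda_\ell=2^{-\ell}$ and $\ell_*=\lceil\log_2(2n)\rceil$. Fix
$\rho\in\mathcal P$, start from $\nu'=\nu$, and run stages $\ell=1,\dots,\ell_*$. During stage
$\ell$, as long as there is a pair $(j,\sigma)$ with $\sigma=\pm1$ and
$\sigma\langle\rho-\nu',\vv_j\rangle>\lambda_\ell$, choose the first such pair. Multiply $\nu'$
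entrywise by $\exp(\sigma\lambda_\ell\vv_j)$ and renormalize. By Hoeffding's lemma, this changes
$\KL(\rho\|\nu')$ by
\[
-\sigma\lambda_\ell\langle\rho,\vv_j\rangle+\log\langle\nu',e^{\sigma\lambda_\ell\vv_j}\rangle
\le-\sigma\lambda_\ell\langle\rho-\nu',\vv_j\rangle+\lambda_\ell^2/2\le-\lambda_\ell^2/2 .
\]
So the number $k_\ell$ of updates in stage $\ell$ satisfies $\sum_\ell k_\ell\lambda_\ell^2\le2h$. At
the end of stage $\ell$, the function $g^{(\ell)}=g_{\nu'}$ satisfies
$\|g_\rho-g^{(\ell)}\|_\infty\le\lambda_\ell$.

Record each pair used, and add a marker at the end of each stage. The record through stage $\ell$
is a word of length $b_\ell=\ell+\sum_{i\le\ell}k_i$ over $2n+1$ symbols, and
\begin{equation}\label{eq:budget}
\sum_\ell\lambda_\ell^2b_\ell\le1+\frac43\sum_ik_i\lambda_i^2\le4h .
\end{equation}

\emph{Step 2: levels.} Put $j$ in $J_\ell$ if $\ell$ is the first stage with
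$|g^{(\ell)}(j)|>2\lambda_\ell$, and in $J_{\ell_*}$ if there is no such stage. The record through
stage $\ell$ determines both $\ell$ and $J_\ell$. On $J_\ell$ we have $|g_\rho|\le6\lambda_\ell$, and
also $|g_\rho|>\lambda_\ell$ if $\ell<\ell_*$. Therefore
\begin{equation}\label{eq:levels}
\sum_\ell\lambda_\ell^2|J_\ell|\le R^2+n\lambda_{\ell_*}^2\le2R^2 .
\end{equation}

\emph{Step 3: a union bound over records.} Fix a word of length $b$ that occurs as a record through
some stage $\ell$, and let $J$ be the level set it determines. Let $Z$ be the maximum of
$\sum_{j\in J}\gamma_jg_\rho(j)^2$ over all $\rho\in\mathcal P$ with this record. Squaring is
$12\lambda_\ell$-Lipschitz on $[-6\lambda_\ell,6\lambda_\ell]$, so by Sudakov--Fernique,
\[
\E Z\le12\lambda_\ell\,\E\max_{\rho\in\mathcal P}\Big\langle\rho,\sum_{j\in J}\gamma_j\vv_j\Big\rangle
\le12\lambda_\ell\inf_{\theta>0}\Big(\frac h\theta+\frac{\theta|J|}2\Big)=12\lambda_\ell\sqrt{2h|J|}.
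\]
The second inequality uses
$\theta\langle\rho,\vz\rangle\le\KL(\rho\|\nu)+\log\langle\nu,e^{\theta\vz}\rangle$ and Jensen's
inequality. Moreover $Z$ is $36\lambda_\ell^2\sqrt{|J|}$-Lipschitz in $\gamma$. Hence, except with
probability $(4n+2)^{-b}e^{-u}$,
\[
Z\le C\lambda_\ell\sqrt{|J|}\,\sqrt{h+\lambda_\ell^2\big(b\log(4n+2)+u\big)} .
\]
There are at most $(2n+1)^b$ words of length $b$, so these bounds all hold with probability at
least $1-e^{-u}$. On that event, sum over the levels of any $\rho\in\mathcal P$ and apply
Cauchy--Schwarz with \eqref{eq:budget} and \eqref{eq:levels}. This gives
\[
\sum_j\gamma_jg_\rho(j)^2\le CR\sqrt{h\ell_*+h\log(4n+2)+u}.
\]
Integrating in $u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rip}]
For each support of size $T$, take a $1/4$-net of the corresponding unit sphere with at most $9^T$
points. Let $\cN$ be the union of these nets together with $0$, so that $\log|\cN|\le4TH$. Put
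$Y_\vx(t)=N|(\vU\vx)(t)|^2\le\tau$ and $\Delta=\max_{\vx\in\cN}|\bar Y_\vx-\E_tY_\vx|$. By the usual
net bound for symmetric matrices \cite[Section 4.4]{V18}, the $(T,\delta)$-RIP holds if
$\Delta\le\delta/2$.

Write $Y_\vx=\tau(g_\vx^2+\tilde g_\vx^2)$, where $g_\vx$ and $\tilde g_\vx$ are the real and
imaginary parts of $\sqrt{N/\tau}\,\vU\vx$. Condition on $t_1,\dots,t_m$, and set
$X_\vx=m^{-1/2}\sum_{j\le m}\gamma_jg_\vx(t_j)^2$. We claim that
\begin{equation}\label{eq:claim}
\E_\gamma\max_{\vx\in\cN}X_\vx\le C\sqrt{(2+\Delta)H\log(2\tau H)/\tau}.
\end{equation}

First we express $g_\vx$ as in Lemma~\ref{lem:width}. Let $\mathcal A$ consist of a symbol $0$ and
the pairs $(\pm,i)$, where $i$ is a column index. Define
\[
\vv_t(\pm,i)=\pm\operatorname{Re}(\sqrt N\,\vU(t,i))/\mu,\quad\vv_t(0)=0,\qquad
\nu(\pm,i)=\frac1{4N},\quad\nu(0)=\frac12 .
\]
Let $\rho_\vx$ put mass $|x(i)|/\sqrt T$ on $(\operatorname{sign}x(i),i)$, and the remaining mass on
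$0$. Then $g_\vx(t)=\langle\rho_\vx,\vv_t\rangle$, and by Jensen's inequality
\[
\KL(\rho_\vx\|\nu)\le\log\sum_{a\in\mathcal A}\frac{\rho_\vx(a)^2}{\nu(a)}\le\log(2+4N/T)\le2H .
\]

Next we pass to a subsample whose size does not depend on $m$. Let $n=\lceil5\tau^5H\rceil$, and
draw $t'_1,\dots,t'_n$ independently and uniformly from the list $t_1,\dots,t_m$. There are at most
$2e^{8TH}$ functions of the form $g_\vx^2$ or $(g_\vx^2-g_\vy^2)^2$ with $\vx,\vy\in\cN$, and they
take values in $[0,1]$. By Hoeffding's inequality, the probability that one of them has averages
over the two lists differing by more than $\tau^{-2}$ is at most $4e^{8TH-2n/\tau^4}<1$. Fix a
subsample for which this does not happen, and put
$X'_\vx=n^{-1/2}\sum_{j\le n}\gamma_jg_\vx(t'_j)^2$.

The increments of $X_\vx$ are then dominated by those of $X'_\vx+\gamma'_\vx/(\sqrt2\,\tau)$, where
the $\gamma'_\vx$ are further independent standard Gaussians. By Sudakov--Fernique,
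\[
\E_\gamma\max X_\vx\le\E_\gamma\max X'_\vx+\tau^{-1}\sqrt{\log|\cN|}
\le\E_\gamma\max X'_\vx+2\sqrt{H/\tau}.
\]
Also $\frac1n\sum_jg_\vx(t'_j)^2\le(1+\Delta)/\tau+\tau^{-2}\le(2+\Delta)/\tau$. So
Lemma~\ref{lem:width} applies with $h=2H$ and $R^2=n(2+\Delta)/\tau\ge1$. Since
$\log(2n)\le C\log(2\tau H)$, this proves \eqref{eq:claim}. The same argument applies to
$\tilde g_\vx$.

Because $0\in\cN$, we have $\E_\gamma\max|X_\vx|\le2\E_\gamma\max X_\vx$. Gaussian symmetrization,
\eqref{eq:claim} and Jensen's inequality now give
\[
\E\Delta\le\frac Cm\,\E\max_{\vx\in\cN}\Big|\sum_{j=1}^m\gamma_jY_\vx(t_j)\Big|
\le C\sqrt{\frac{(2+\E\Delta)\,\tau H\log(2\tau H)}{m}} .
\]
Under the hypothesis on $m$, this forces $\E\Delta\le\delta/8$. Finally, \eqref{eq:talagrand} with
$u=\log(1/\eta)$ shows that $\Delta\le\delta/2$ with probability at least $1-\eta$.
\end{proof}

\end{document}
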